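\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\let\vec\boldsymbol
\let\eps\varepsilon
\let\phi\varphi
\newcommand{\rd}{\mathrm{d}}
\newcommand{\grad}{\vec\nabla}
\newcommand{\vpi}{\vec\pi}
\newcommand{\vr}{\vec r}
\newcommand{\va}{\vec a}
\newcommand{\vb}{\vec b}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\newcommand{\vz}{\vec z}
\newcommand{\vo}{\vec o}
\newcommand{\vA}{\vec A}
\newcommand{\vB}{\vec B}
\newcommand{\vF}{\vec F}
\newcommand{\vS}{\vec S}
\newcommand{\vX}{\vec X}
\newcommand{\vY}{\vec Y}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}[1]{\langle #1\rangle}

\begin{document}

\title{Dirac's Quantization Condition (Approximately)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The least error with which Hilbert space operators can describe a charge in an
arbitrary magnetic field is shown to equal, within universal factors, the largest
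violation of Dirac's quantization condition per unit area.
\end{abstract}

Several of Dirac's inventions have had a second life in mathematics. His
replacement of Poisson brackets by commutators made quantization a problem in
representation theory. His monopole~\cite{dirac} turned out to be the simplest
nontrivial complex line bundle~\cite{wy}. His sea of negative energy states exploits the
fact that an infinite collection can give up members and remain as it was. In
this note the three ideas meet.

The first two were joined in the gauge-invariant derivation of monopole
quantization, found in 1985~\cite{cocycle} and recounted by Jackiw
in~\cite{jackiw}. Translations generated by the kinematical momentum associate
only up to a phase, which is the magnetic flux out of a tetrahedron. Since
operators do associate, that flux is always a whole number of quanta. Jackiw
concluded that magnetic sources are points, and that their strengths take
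Dirac's values.

Later work on other sources, notably the uniform density that arises in string
theory, has accepted this verdict and changed the framework. There are
nonassociative star products~\cite{mss} and states on nonassociative
algebras~\cite{bojowald}. There are translations that act on the sections of a
gerbe~\cite{bms} or on projective Hilbert bundles~\cite{mm}, and there is a doubled
phase space that reproduces the Lorentz force~\cite{ks}. A smooth density is also
commonly pictured as a lattice of monopoles seen from afar~\cite{szabo}, although
the two fields differ by an unbounded amount near every site. As far as I know,
it has not been determined by how much ordinary operators must fail.

I shall determine this, up to a universal factor, for every locally integrable
field and with any number of internal states allowed. Jackiw's result and its
converse are the case of zero error. Once an error is tolerated, his two
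conclusions behave differently. The quantization of point charges survives
\emph{any} finite error. The exclusion of extended sources does not: a uniform
density $\rho$ can be accommodated, with a least error in the field of exact order
$\hbar^{1/3}\rho^{2/3}$, provided that there are infinitely many internal states.

The closest mathematical precedent is the theorem of Haagerup and
R{\o}rdam~\cite{hr}, extended in~\cite{gao}, that at infinite multiplicity a canonical
pair is a bounded perturbation of a commuting pair. In our language it compares
constant, source-free fields. From it I take the idea that infinite multiplicity
can remove an obstruction at bounded cost. Measuring curvature in the operator
norm, and bounding it from below with holonomies, comes from Gromov's
K-area~\cite{gromov}.

\medskip

We set $\hbar=e/c=1$, so that the flux quantum is $2\pi$ and the unit monopole has
the field $\vr/2r^3$. The Hamiltonian $H=\vpi^2/2m$ produces the Lorentz force if
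\begin{equation}
[r^i,r^j]=0,\qquad [r^i,\pi^j]=i\delta^{ij},\qquad
[\pi^i,\pi^j]=i\eps^{ijk}B^k(\vr)\ .\label{alg}
\end{equation}
For $T(\va)=\exp(-i\va\cdot\vpi)$ the finite form of these relations is
\begin{gather}
T^{-1}(\va)\,\vr\,T(\va)=\vr+\va\ ,\label{shift}\\
T(\va)T(\vb)=e^{-i\Phi(\vr,\,\vr-\va,\,\vr-\va-\vb)}\,T(\va+\vb)\ ,\label{exact}
\end{gather}
where $\Phi(\vx,\vy,\vz)$ is the flux through the triangle with those vertices,
oriented by $(\vy-\vx)\times(\vz-\vx)$.

We keep \eqref{shift} and relax \eqref{exact}. Let the wave functions lie in
$L^2(\mathbb R^3;\K)$, where the internal space $\K$ is any nonzero separable Hilbert
space. A strongly continuous family of unitaries obeying \eqref{shift} will be said
to \emph{realize $\vB$ with error $\eta$} if, for all $\va$ and $\vb$,
\begin{equation}
\bigl\|T(\va)T(\vb)-e^{-i\Phi(\vr,\,\vr-\va,\,\vr-\va-\vb)}\,T(\va+\vb)\bigr\|
\le\tfrac12\,\eta\,|\va\times\vb|\ .\label{approx}
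\end{equation}
The infimum of $\eta$ over all $\K$ and $T$ is called $\eta(\vB)$.

By \eqref{shift}, $(T(\va)\psi)(\vx)=U(\vx,\vx-\va)\psi(\vx-\va)$ with $U$ unitary on
$\K$. Collinear translations still compose exactly, so each has a self-adjoint
generator and $U(\vy,\vx)=U(\vx,\vy)^{-1}$. For a triangle $\tau=(\vx,\vy,\vz)$ of
area $|\tau|$, condition \eqref{approx} then reads
\begin{equation}
\|W(\tau)-1\|\le\eta|\tau|\ ,\qquad
W(\tau)\equiv e^{i\Phi(\tau)}\,U(\vx,\vy)U(\vy,\vz)U(\vz,\vx)\ .\label{loop}
\end{equation}
To see what $\eta$ measures, let $U$ be parallel transport along straight segments
for an operator-valued potential that is smooth near $\tau$, with field strength $\vF$.
Sweep out $\tau$ by segments from one vertex. By the non-Abelian Stokes formula,
the change of $W$ is an integral, over the newly swept area, of the normal
component of $\vF-\vB$ multiplied by unitaries. Therefore
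\begin{equation}
\|W(\tau)-1\|\le|\tau|\,\sup_\tau\|\vec n\cdot(\vF-\vB)\|\ .\label{stokes}
\end{equation}
Thus \eqref{approx} is the integrated statement that the field in \eqref{alg} is
correct to within $\eta$. It assumes neither a potential nor any smoothness.

Of $\vB$ we require only local integrability, which allows for point, line and
surface charges. The flux through a given surface then exists for almost every
translate of it. All assertions about a geometric figure, including \eqref{loop},
are meant for almost every translate of that figure. Countably many such
assertions can of course be imposed together.

For a polyhedron $P$, meaning any finite union of tetrahedra, let $|P|$ be the
volume, $|\partial P|$ the surface area and $\omega(P)$ the outgoing flux. Let
$\dist t$ be the distance from $t$ to $2\pi\Z$. The violation of Dirac's condition
is measured by the smallest $D=D(\vB)\in[0,\infty]$ such that
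\begin{equation}
\dist{\omega(P)}\le D\,|\partial P|\qquad\text{for all }P\ .\label{defD}
\end{equation}
The result to be proved is this. \emph{For every locally integrable $\vB$,}
\begin{equation}
\frac{D(\vB)}{3\sqrt3}\ \le\ \eta(\vB)\ \le\ C\,D(\vB)\ ,\label{main}
\end{equation}
\emph{and when $D(\vB)=0$ the exact law \eqref{exact} can be satisfied with
$\K=\mathbb C$.} Here and below, $C$ stands for a pure number, independent of $\vB$,
which may change from line to line.

\medskip

It is convenient to work with \emph{blocks}, finite unions of cubes from a
cubic lattice of spacing $h$. Two facts about them are needed.

First, blocks suffice. If $\dist{\omega(E)}\le\gamma|\partial E|$ for all blocks
$E$, with $h$ running through a sequence that tends to zero, then
\begin{equation}
D\le\sqrt3\,\gamma\ .\label{blocks}
\end{equation}
Indeed, let $P_h$ consist of the cubes whose centers lie in $P$. Averaged over
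positions of the lattice, $|\partial P_h|$ equals
\[
\frac1h\sum_j\int\rd^3x\,|1_P(\vx+h\vec e_j)-1_P(\vx)|
\le\oint_{\partial P}\rd S\sum_j|n_j|\le\sqrt3\,|\partial P|\ ,
\]
so we may choose a position for which $|\partial P_h|\le\sqrt3|\partial P|$. As a
function of $\vx$, $\omega(\vx+P_h)$ tends to $\omega(\vx+P)$ locally in $L^1$. For
smooth $\vB$ this follows from Gauss's theorem. It extends to all $\vB$ by
approximation, since the local $L^1$ norm of a flux is at most the area times a
local $L^1$ norm of $\vB$. This gives \eqref{blocks}.

Second, a block can be cut up cheaply. If $\ell$ is a multiple of $h$, there is a
coarser lattice, with cubes $Q$ of side $\ell$, for which
\begin{equation}
\sum_Q|\partial(E\cap Q)|\le|\partial E|+6|E|/\ell\ .\label{cut}
\end{equation}
The reason is that the interior faces of $E$ have total area at most $3|E|/h$. Each
lies on a cut for a fraction $h/\ell$ of the positions of the coarse lattice, and
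is then counted twice.

\medskip

We begin with the lower bound in \eqref{main}, and suppose that \eqref{loop} holds.
Convex polyhedra are simplest. Triangulate $\partial P$ and build it up one face at
a time. Because it is a sphere, the product of all the $W(\tau)$, suitably ordered
and conjugated by transports to a common vertex, contains each $U$ in canceling
pairs and equals $e^{i\omega(P)}$. Each factor turns a unit vector through an
angle of at most $2\arcsin\frac12\eta|\tau|$. Adding the angles and refining the
triangulation, we obtain
\begin{equation}
\dist{\omega(P)}\le\eta\,|\partial P|\qquad(P\text{ convex}).\label{convex}
\end{equation}

This argument fails on a surface with handles, where the $U$'s leave behind a product
of commutators. We avoid those by linearizing. Let $E$ be a block inside a cube
of side $\ell$ and center $\vo$. Subdivide it so that $h$ is small, and halve each
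square of $\partial E$ into triangles of area $|\tau|=h^2/2$. To each edge of these
triangles assign $V(\vx,\vy)=W(\vo,\vx,\vy)$. Then $V(\vy,\vx)=V(\vx,\vy)^{-1}$, and
by \eqref{loop}
\[
\|V-1\|\le\eps\equiv\tfrac12\,\eta\cdot\tfrac{\sqrt3}2\ell\cdot\sqrt2\,h\ ,\qquad
\eps^2=\tfrac34\eta^2\ell^2|\tau|\ .
\]
For a boundary triangle $\tau=(\vx,\vy,\vz)$ we have the identity
\begin{equation}
V(\vx,\vy)V(\vy,\vz)V(\vz,\vx)=e^{i\theta(\tau)}\,U(\vo,\vx)W(\tau)U(\vx,\vo)\ ,
\label{VVV}
\end{equation}
where $\theta(\tau)\in(-\pi,\pi]$ is congruent modulo $2\pi$ to
\[
\Phi(\vo,\vx,\vy)+\Phi(\vo,\vy,\vz)+\Phi(\vo,\vz,\vx)-\Phi(\tau)\ .
\]
Up to sign, this is Jackiw's tetrahedral phase. Edge terms cancel on a closed
surface, so $\sum_\tau\theta(\tau)\equiv-\omega(E)$.

Now fix a unit vector $\xi\in\K$ and put
$\alpha(\vx,\vy)=\mathrm{Im}\,(\xi,V(\vx,\vy)\xi)$, which is antisymmetric in $\vx$
and $\vy$. The difference
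\[
V_1V_2V_3-1-\sum_i(V_i-1)=(V_1-1)(V_2-1)+(V_1V_2-1)(V_3-1)
\]
has norm at most $3\eps^2$. Hence \eqref{VVV} gives
\[
\bigl|\sin\theta(\tau)-\alpha(\vx,\vy)-\alpha(\vy,\vz)-\alpha(\vz,\vx)\bigr|
\le\eta|\tau|+3\eps^2\ .
\]
It also gives $\theta=O(h)$, so $\theta-\sin\theta=O(h^3)$. Sum over the $O(h^{-2})$
triangles. The $\alpha$'s cancel, and as $h\to0$ we find
\begin{equation}
\dist{\omega(E)}\le\eta\bigl(1+\tfrac94\eta\ell^2\bigr)|\partial E|\ ,\label{local}
\end{equation}
whatever the topology of $E$.

Finally let $E$ be any block. If $\eta|\partial E|\ge\pi/3$, then trivially
$\dist{\omega(E)}\le3\eta|\partial E|$. Otherwise take $\ell^2=|\partial E|/6$. (After
subdividing $E$, an arbitrarily small change makes $\ell$ a multiple of $h$.) The
Loomis--Whitney inequality~\cite{lw} bounds $|E|^2$ by the product of the areas of
the three coordinate projections, and so gives $|E|\le\ell^3$. The right side of
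\eqref{cut} is therefore at most $2|\partial E|$. Applying \eqref{local} to each piece
yields
\[
\dist{\omega(E)}\le2\bigl(1+\tfrac\pi8\bigr)\eta|\partial E|\le3\eta|\partial E|\ .
\]
With \eqref{blocks}, this proves the lower bound. No vector potential has
appeared.

\medskip

For the upper bound we must construct operators, and here potentials may be used
freely. The plan is to realize two special kinds of field, and then to show that
every field with finite $D$ is a sum of these and a bounded remainder.

The first kind has $D=0$. By Fubini's theorem we can place the origin so that
almost every tetrahedron with a vertex there has its flux in $2\pi\Z$, and so that
$|\vB(\vx)|/|\vx|$ is locally integrable. Put
\begin{equation}
U_0(\vx,\vy)=e^{-i\Phi(\vec0,\vx,\vy)}\ .\label{U0}
\end{equation}
Then $W(\tau)$ is the exponential of a tetrahedral flux, so \eqref{exact} holds for
almost all $\va,\vb$. Moreover $\Phi(\vec0,\vx,\vy)$ is the line integral, from $\vx$ to
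$\vy$, of the Fock--Schwinger expression $\int_0^1\rd s\,s\,\vB(s\vx)\times\vx$. Our
choice of origin makes this expression locally integrable. Since translations are
continuous in $L^1$, both $T(\va)$ and the phase in \eqref{exact} are strongly
continuous, and \eqref{exact} extends to all $\va,\vb$. This settles the case $D=0$.

The second kind is a screened monopole,
\begin{equation}
\vS(\vr)=\chi(r/\ell)\,\frac{\vr}{2r^3}\ ,\qquad
\grad\cdot\vS=2\pi\bigl[\delta^3(\vr)-\beta(\vr)\bigr]\ .\label{screened}
\end{equation}
Here $\chi(t)$ is a fixed smooth function, equal to 1 for $t\le\frac14$ and to 0
for $t\ge\frac13$. The screening cloud $\beta$ is smooth, has unit integral, and
obeys $|\beta|\le C\ell^{-3}$. We want to realize $\vS$ with finite error, by a
potential that vanishes outside the cloud. The obstacle is the twist of the
monopole line bundle $L$ on a sphere around the origin.

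At infinite multiplicity the twist disappears. This follows from Kuiper's
theorem~\cite{kuiper}, but a direct argument of the type called an Eilenberg swindle
also supplies the smoothness that we need. Hermitian bundles of rank two on the
sphere are classified by their total flux. So there are smooth unitary
equivalences
\[
L\oplus L^{-1}\cong L^0\oplus L^0\ ,\qquad L\oplus L\cong L^0\oplus L^2\ ,
\]
the first of which is familiar from the 't~Hooft--Polyakov monopole~\cite{thp}. Write
$[n]$ for the sum of countably many copies of $L^n$. Relabeling the copies
identifies $[n]\oplus[n]$ with $[n]$, and therefore
\begin{equation}
\begin{split}
[1]&\cong[0]\oplus[2]=\bigl([0]\oplus[2]\bigr)\oplus\bigl([0]\oplus[0]\bigr)\\
&\cong\bigl([1]\oplus[1]\bigr)\oplus\bigl([1]\oplus[-1]\bigr)=[1]\oplus[-1]\cong[0]\ .
\end{split}\label{swindle}
\end{equation}
Apart from relabelings, each step is a direct sum of copies of at most two fixed
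$2\times2$ maps. The composite is therefore smooth in the operator norm.

Use it to carry the monopole connection of $[1]$ to the trivial bundle $[0]$, and
extend radially. The result is a potential $\vA(\vr)$ whose components are bounded
Hermitian operators on an infinite-dimensional $\K$. It is smooth for $\vr\ne0$,
homogeneous of degree $-1$, and has no string. Its field strength
$\grad\times\vA-i\vA\times\vA$ is $\vr/2r^3$ times the identity.

Such a potential can simply be switched off. The field strength $\vF$ of
$\chi(r/\ell)\vA$ equals $\vS$ for $r<\ell/4$ and for $r>\ell/3$. In the shell between,
compactness and scaling bound both by $C\ell^{-2}$. Thus
\begin{equation}
\|\vF-\vS\|\le C\ell^{-2}\qquad(\vr\neq0)\ .\label{core}
\end{equation}
Exchanging $L$ with $L^{-1}$ does the same for $-\vS$.

Now let $\vS_Q$ be a copy of $\vS$ centered in the cube $Q$ of a lattice of spacing
$\ell$, and let $n_Q\in\{0,\pm1\}$. The corresponding potentials have disjoint
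supports, so we may add them, using the same $\K$ for all. Let $U_1$ be parallel
transport for the sum. Almost every translate of a segment or a triangle misses the
centers. Hence $U_1$ defines unitary translations, which are strongly continuous by
dominated convergence. By \eqref{stokes} and \eqref{core} they realize
$\sum_Qn_Q\vS_Q$ with error $C\ell^{-2}$, for any choice of the $n_Q$.

\medskip

It remains to decompose a general field. Suppose that $0<D<\infty$, and set
\begin{equation}
\ell=(12D)^{-1/2}\ .\label{ell}
\end{equation}
We shall show that
\begin{equation}
\vB=\vB_0-\sum_Qn_Q\vS_Q+\vX+\vY\ ,\qquad D(\vB_0)=0\ ,\qquad|\vX|,|\vY|\le CD\ .
\label{decomp}
\end{equation}

As in lattice gauge theory~\cite{dt}, we split each flux into whole quanta and a
small remainder. For $h=2^{-k}\ell$, $k\ge0$, let $q_h=[0,h]^3$, and let
$f_h(\vx)\in(-\pi,\pi]$ be congruent to $\omega(\vx+q_h)$. By \eqref{defD},
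$|f_h|\le6Dh^2\le\frac12$. For a block $E$, let $f(E)$ be the sum of $f_h$ over its
cubes, so that $f(E)\equiv\omega(E)$ modulo $2\pi$. The danger is that the remainders
may add up to many quanta, which \eqref{defD} would not detect. They do not: if $E$
lies in a lattice-aligned cube $Q$ of side $\ell$, then
\begin{equation}
|f(E)|\le2D|\partial E|\ .\label{lift}
\end{equation}

To prove this, list the small cubes of $Q$ in lexicographic order. Go through the
list, adding up $f_h$ over the cubes that belong to $E$. Whenever the sum reaches 1
in absolute value, make a cut and start a new sum. This divides $E$ into pieces
$E_i$ with $|f(E_i)|\le\frac32<\pi$, so that
\[
|f(E_i)|=\dist{\omega(E_i)}\le D|\partial E_i|\ .
\]
The number of cuts is at most $G\equiv\sum_i|f(E_i)|$. The surface that separates an
initial part of the list from the rest is crossed at most once by each line
parallel to an axis. Its area is thus at most $3\ell^2$, and each cut adds at most
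$6\ell^2$ to $\sum_i|\partial E_i|$. Consequently
\[
G\le D|\partial E|+6D\ell^2G=D|\partial E|+\tfrac12G\ ,
\]
which gives \eqref{lift}. Combining it with \eqref{cut} and \eqref{ell}, we have for
every block
\begin{equation}
|f(E)|\le2D|\partial E|+\ell^{-3}|E|\ .\label{global}
\end{equation}

Let $\phi$ be a real test function. Apply \eqref{global} to the blocks formed by the
cubes $\vx+q_h$ of one lattice on which $\phi(\vx)>t$, or $\phi(\vx)<-t$. Integrate
over $t>0$, average over positions of the lattice, and bound difference quotients by
derivatives in $L^1$. The outcome is
\begin{equation}
\Bigl|\int h^{-3}f_h\,\phi\Bigr|\le2D\sum_j\int|\partial_j\phi|+\ell^{-3}\int|\phi|\ .
\label{dual}
\end{equation}
We now use the duality behind the continuous max-flow min-cut
theorem~\cite{strang}. By \eqref{dual} and the Hahn--Banach theorem, the functional
$(\grad\phi,\phi)\mapsto\int h^{-3}f_h\phi$ extends to all quadruples of $L^1$
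functions, with the same bound. That is,
\[
h^{-3}f_h=\grad\cdot\vX_h+w_h\ ,\qquad|X_h^j|\le2D\ ,\qquad|w_h|\le\ell^{-3}\ .
\]
Along a subsequence $h\to0$, the $\vX_h$ and $w_h$ have weak-$*$ limits $\vX$ and $w$,
which obey the same bounds.

These limits account for all the fractional flux. Take $s=2^{-j}\ell$ with $j\ge0$, and
$h\le s$. By \eqref{lift}, the sum of $f_h$ over the small cubes of $\vx+q_s$ is at most
$12Ds^2\le1$ in absolute value. Since it is congruent to $\omega(\vx+q_s)$, it equals
$f_s(\vx)$. It follows that
\[
\int_{\vx+q_s}h^{-3}f_h=h^{-3}\int_{q_h}\rd^3y\,f_s(\vx+\vy)\ .
\]
Letting $h\to0$ on both sides, as distributions in $\vx$, we obtain
\begin{equation}
\oint_{\partial(\vx+q_s)}\rd S\;\vec n\cdot\vX+\int_{\vx+q_s}w
=f_s(\vx)\equiv\omega(\vx+q_s)\pmod{2\pi}\ .\label{fraction}
\end{equation}

Next we gather the bounded density $w$ into whole quanta. Fix a lattice of spacing
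$\ell$. In each vertical column, number the cubes by $k\in\Z$ and let $m_k$ be the
integral of $w$ over the $k$th one, so that $|m_k|\le1$. Starting from $t_0=0$, define
$t_k\in[0,2\pi)$ and integers $n_k$ by
\[
m_k-2\pi n_k=t_{k+1}-t_k\ .
\]
Then $n_k\in\{0,\pm1\}$, and these are the $n_Q$ of \eqref{decomp}. The leftover
density $u=w-2\pi\sum_Qn_Q\beta_Q$ is bounded by $C\ell^{-3}$. If $\phi_Q$, or $\phi_k$,
denotes the mean of $\phi$ on a cube, summation by parts gives
\[
\int u\phi=\sum_Q\int_Qu\,(\phi-\phi_Q)
-\sum_{\rm columns}\sum_kt_{k+1}(\phi_{k+1}-\phi_k)\ .
\]
In the first sum use Poincar\'e's inequality,
$\int_Q|\phi-\phi_Q|\le C\ell\int_Q|\grad\phi|$. In the second,
$|\phi_{k+1}-\phi_k|$ is at most $\ell^{-2}$ times the integral of $|\partial_3\phi|$ over
the two cubes. Hence $|\int u\phi|\le C\ell^{-2}\int|\grad\phi|$, and the Hahn--Banach
theorem gives
\begin{equation}
u=\grad\cdot\vY\ ,\qquad|\vY|\le C\ell^{-2}\ .\label{Y}
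\end{equation}

Define $\vB_0$ by \eqref{decomp}. From \eqref{screened} and \eqref{Y},
\[
\grad\cdot\vB_0=\grad\cdot\vB-\grad\cdot\vX-w+2\pi\sum_Qn_Q\,\delta^3(\vr-\vr_Q)\ ,
\]
where $\vr_Q$ is the center of $Q$. By \eqref{fraction}, the flux of $\vB_0$ out of
every cube of side $2^{-j}\ell$ lies in $2\pi\Z$. By \eqref{blocks}, $D(\vB_0)=0$, and
\eqref{decomp} is established.

Finally take $U=U_0U_1$, where the phase $U_0$ realizes $\vB_0$ exactly and $U_1$
realizes $-\sum n_Q\vS_Q$ with error $C\ell^{-2}$. Ignoring $\vX+\vY$ changes the phase
in \eqref{loop} by at most $|\tau|\sup|\vX+\vY|$. Since $\ell^{-2}=12D$, the total error
is at most $CD$. This completes the proof of \eqref{main}.

\medskip

Let us see what \eqref{main} says about sources. Suppose that $\grad\cdot\vB$ is a
locally finite signed measure, with a point charge $4\pi g\,\delta^3(\vr)$ among its
parts. As a cube of side $h$ shrinks onto this point, its flux tends to $4\pi g$, while
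\eqref{defD} keeps the flux within $6Dh^2$ of $2\pi\Z$. Therefore, in ordinary units,
\begin{equation}
\eta(\vB)<\infty\quad\Longrightarrow\quad\frac{2eg}{\hbar c}\in\Z\ .\label{dirac}
\end{equation}
Dirac's condition thus needs only a bounded error, however large, and no choice of
internal states evades it.

If $\eta(\vB)=0$, then $D=0$. The point charges, being quantized, are locally finite in
number. The rest of the source has no atoms, so in a bounded region its charge in any
sufficiently small cube is less than a quantum. That charge must then vanish, and we
recover Jackiw's conclusion that there are only isolated Dirac poles. The assumption
that the source is a measure cannot be dropped here. Infinitely many pole--antipole
pairs with separations $2^{-k}$, accumulating at a point, have Coulomb fields whose sum
converges locally in $L^1$ and has $D=0$. Such fields with integer fluxes are studied
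in~\cite{integer}, and \eqref{U0} realizes them exactly.

Now let $\grad\cdot\vB$ be a density bounded in absolute value by $\rho$. The
isoperimetric inequality $36\pi|P|^2\le|\partial P|^3$ gives
\[
\dist{\omega(P)}\le\min\bigl(\pi,\rho|P|\bigr)\le\pi^{1/3}\bigl(\rho|P|\bigr)^{2/3}
\le(\rho^2/36)^{1/3}\,|\partial P|\ .
\]
If the density is uniform, equality is approached by convex polyhedra that tend to a
ball holding half a quantum. Using \eqref{convex} for the lower bound, and restoring
units so that $\eta$ is a magnetic field, we find for $\grad\cdot\vB=\rho$
\begin{equation}
\Bigl(\frac{\hbar c\,\rho^2}{36\,e}\Bigr)^{1/3}\le\eta(\vB)\le
C\Bigl(\frac{\hbar c\,\rho^2}{36\,e}\Bigr)^{1/3}\ .\label{uniform}
\end{equation}
The upper bound holds for every density bounded by $\rho$. It is uniform over all
space, even though $\vB$ itself may grow without limit.

For a smooth field with bounded density, this can be stated in terms of the
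equations of motion. In the construction take $\ell=\rho^{-1/3}$, $\vX=0$ and
$w=\grad\cdot\vB$. Then $u$ is smooth, and we can make $\vY$ smooth as well. With $\mu$
a mollifier of width $\ell$, replace $\vY$ by
\[
(\mu*\vY)(\vx)+\int\rd^3y\,\mu(\vy)\,\vy\int_0^1\rd t\,u(\vx-t\vy)\ ,
\]
which still obeys \eqref{Y}. Now $\vB_0$ is smooth apart from isolated Dirac poles, so
it is the curvature of a Wu--Yang line bundle~\cite{wy}. Let $\vpi$ be $-i$ times the covariant
derivative on the tensor product of this bundle with the one that defines $U_1$. On
smooth wave functions compactly supported away from the poles, \eqref{alg} holds with
an operator $\vF$ in place of $\vB$, and
\begin{equation}
i[H,\vpi]=\frac1{2m}\bigl(\vpi\times\vF-\vF\times\vpi\bigr)\ ,\qquad
\|\vF-\vB\|\le C\rho^{2/3}\ .\label{lorentz}
\end{equation}
The Friedrichs extension makes $H=\vpi^2/2m$ a positive self-adjoint Hamiltonian. So an
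ordinary unitary quantum system obeys the Lorentz equation for a smooth magnetic
source, with an error in the field that vanishes like $\hbar^{1/3}$. By
\eqref{uniform}, this exponent cannot be improved.

\medskip

Were infinitely many internal states really necessary? For continuous $\vB$, the least
error attainable with finite-dimensional $\K$ can be found exactly. It is
\begin{equation}
\eta_{\rm fin}(\vB)=\kappa\equiv\sup_P\frac{|\omega(P)|}{|\partial P|}\ ,\label{finite}
\end{equation}
with no reduction modulo $2\pi$.

To see this, let $\dim\K=n$ and divide $P$ into small tetrahedra. For each face $\tau$,
let $\vartheta(\tau)$ be the sum of the $n$ small eigenphases of $W(\tau)$. It is odd under
reversal of orientation, and $|\vartheta(\tau)|\le2n\arcsin\frac12\eta|\tau|$. The
determinants of the $U$'s cancel around a tetrahedron, so the sum of $\vartheta$ over its
four faces is congruent to $n$ times its flux. For a fine subdivision both quantities
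are small, and hence equal. Adding over the tetrahedra gives
$n\,\omega(P)=\sum_{\tau\subset\partial P}\vartheta(\tau)$, and refinement gives
$\eta\ge\kappa$.

Conversely, integration over level sets shows that
$|\int\vB\cdot\grad\phi|\le\kappa\int|\grad\phi|$ for piecewise linear $\phi$ of compact
support, and so for all test functions. By the Hahn--Banach theorem, $\vB$ differs from a
source-free field by at most $\kappa$. Formula \eqref{U0} for that field attains
\eqref{finite}, with $\K=\mathbb C$.

Thus finitely many internal states are no better than none. For a uniform density
$\kappa$ is infinite, in contrast with \eqref{uniform}. For the Coulomb field of $N$ quanta spread uniformly
through a ball of radius $R$, with $N>0$ any real number, $\eta_{\rm fin}=N/2R^2$. If
$N\le\frac12$, then \eqref{convex} shows that this is also the exact value of $\eta(\vB)$.
If $N\ge\frac12$, then $\eta(\vB)$ lies between $(2N)^{2/3}/4R^2$ and $C$ times that
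amount.

I have not evaluated the constant $C$, and I do not know whether the lower bound in
\eqref{uniform} is the exact answer. The proof also relies on slicing a test function into
level surfaces, which is suited to three dimensions. It would be good to know whether
\eqref{main} has a counterpart for the higher-dimensional backgrounds of string theory.

As for the physics, Dirac's hope for his monopole rested on the fact that quantum
mechanics admits it without any change of formalism:
\begin{quote}
Under these circumstances one would be surprised if Nature had made no use of
it.~\cite{dirac}
\end{quote}
A fractional point pole has no such claim, even with a bounded error allowed. A uniform
magnetic medium has an approximate one, at the price of infinitely many internal states
and an error of order $\hbar^{1/3}$.

\small
\begin{thebibliography}{99}

\bibitem{dirac} P.~A.~M. Dirac, \emph{Proc. Roy. Soc. London} \textbf{A133}, 60 (1931).

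\bibitem{wy} T.~T. Wu and C.~N. Yang, \emph{Phys. Rev.} \textbf{D12}, 3845 (1975).

\bibitem{cocycle} R. Jackiw, \emph{Phys. Rev. Lett.} \textbf{54}, 159 (1985);
B. Grossman, \emph{Phys. Lett.} \textbf{B152}, 93 (1985);
Y.-S. Wu and A. Zee, \emph{Phys. Lett.} \textbf{B152}, 98 (1985).

\bibitem{jackiw} R. Jackiw, ``Dirac's magnetic monopoles (again)'', MIT-CTP-3327 (2002).

\bibitem{mss} D. Mylonas, P. Schupp and R.~J. Szabo, \emph{JHEP} \textbf{09}, 012 (2012).

\bibitem{bojowald} M. Bojowald, S. Brahma, U. B\"uy\"uk\c{c}am and T. Strobl,
arXiv:1411.3710.

\bibitem{bms} S. Bunk, L. M\"uller and R.~J. Szabo, arXiv:1804.08953.

\bibitem{mm} J. Mickelsson and M. Murray, \emph{J. Geom. Phys.} \textbf{163}, 104152 (2021).

\bibitem{ks} V.~G. Kupriyanov and R.~J. Szabo, arXiv:1803.00405.

\bibitem{szabo} R.~J. Szabo, ``Quantization of magnetic Poisson structures'',
arXiv:1903.02845.

\bibitem{hr} U. Haagerup and M. R{\o}rdam, \emph{Duke Math. J.} \textbf{77}, 627 (1995).

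\bibitem{gao} L. Gao, \emph{J. Operator Theory} \textbf{79}, 173 (2018);
M. Gerhold and O.~M. Shalit, arXiv:2208.07388.

\bibitem{gromov} M. Gromov, ``Positive curvature, macroscopic dimension, spectral gaps and
higher signatures'', in \emph{Functional Analysis on the Eve of the 21st Century}, Vol.~II
(Birkh\"auser, Boston 1996).

\bibitem{lw} L.~H. Loomis and H. Whitney, \emph{Bull. Amer. Math. Soc.} \textbf{55}, 961
(1949).

\bibitem{kuiper} N.~H. Kuiper, \emph{Topology} \textbf{3}, 19 (1965).

\bibitem{thp} G. 't~Hooft, \emph{Nucl. Phys.} \textbf{B79}, 276 (1974);
A.~M. Polyakov, \emph{JETP Lett.} \textbf{20}, 194 (1974).

\bibitem{dt} T.~A. DeGrand and D. Toussaint, \emph{Phys. Rev.} \textbf{D22}, 2478 (1980).

\bibitem{strang} G. Strang, \emph{Math. Programming} \textbf{26}, 123 (1983).

\bibitem{integer} M. Petrache and T. Rivi\`ere, \emph{Geom. Funct. Anal.} \textbf{21}, 1419
(2011); R. Caniato, arXiv:2009.01050.

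\end{thebibliography}

\end{document}
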